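\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\begin{document}
\title{The Maximal Elastic Stopping Power of Dark Matter and the Neutron
Explanation of the Trans GZK Cosmic Rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine how much energy a fast particle can lose in elastic collisions,
assuming unitarity and a dispersion relation in the scattering angle. If the
spectral function has size $e^{\Lambda}$, the stopping power is bounded by a
Bethe formula with coupling $\Lambda/\pi$, plus explicit corrections and a
backward scattering term. The bound holds at finite energy and for any spins,
and its leading constant is optimal. For polynomially bounded amplitudes it
improves by a factor $\ln s$ on what follows from the
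Kinoshita--Loeffel--Martin bound. We apply it to the proposal that trans GZK
cosmic rays are $10^{22}$ eV neutrons slowed down by dark matter of mass
$M\ge10^{13}$ GeV. The probability of such a slowdown is below
$4\times10^{-39}\Lambda^2$, for any force with range up to the Hubble radius.
\end{abstract}
\vfill
\eject

\section{Introduction}

The most energetic cosmic rays test particle interactions far beyond the reach
of accelerators. Pion production on the CMB should keep nucleons of $10^{20}$
eV from reaching us from distant sources$^{1}$, and a suppression of the flux
near this GZK energy has been observed$^{2}$. Some events well above it still
have no evident nearby source. The Amaterasu event$^{3}$, for instance, points
back to a void.

De Un\'anue, Sahu and Sudarsky$^{4}$ proposed that trans GZK primaries are
neutrons. A neutron emitted with $10^{22}$ eV lives long enough to cover 100
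Mpc. It must then give up its excess energy in elastic collisions with dark
matter of mass between $10^{13}$ and $10^{22}$ GeV. Treating the cross section
as a free power of the energy, they found choices that achieve this and respect
the laboratory limits. The proposal also needs a weak neutron--photon
interaction, which is at odds with the usual reading of deuteron data$^{5}$.
We grant that assumption here. Our question is the more general one of how
large the stopping power of dark matter can be.

Later work has constrained dark matter through cosmic ray energy losses in the
Galaxy$^{6}$ and in active galactic nuclei$^{7}$, and through the survival of
ultra high energy nuclei$^{8}$. Dark matter has also been proposed as a relay
that carries cosmic ray energy across the GZK horizon$^{9}$. These studies
adopt a form for the cross section or a particular mediator. The model
independent limits from $s$-wave unitarity$^{10}$ apply to short range
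forces. The Froissart bound$^{11}$ and its recent finite energy
versions$^{12}$ grow as the square of the range, and become empty when the
mediator is light.

The closest earlier result that we know is due to Kinoshita, Loeffel and
Martin$^{13}$. They found that analyticity beyond the Lehmann ellipse forces
cancellations among the partial waves, so that a polynomially bounded spinless
amplitude with Mandelstam analyticity obeys
$|T|\le C(\ln s)^{3/2}/\sin^2\theta$. The stopping power is set by
$\int q^2d\sigma$, where $q$ is the momentum transfer. If their bound is used
all the way down to the diffraction peak, it gives $O(\ln^4s)$ for the forward
hemisphere part of this integral, with an unspecified constant.

We shall prove that the true maximum is $(4p^2/\pi)\ln^3s$ at leading order,
when the spectral function grows as $s^p$. This follows from an inequality
with explicit constants, valid at each energy and for all masses and spins. The
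tools are classical: the Froissart--Gribov continuation$^{14}$, and versions of
Cartwright's sampling theorem and of M. Riesz's proof of Bernstein's
inequality$^{15}$.

We then consider the two scenarios of Ref.~[4], in which the energy is lost in
the intergalactic medium or in the galactic halo. Under our hypotheses both
fail by about thirty orders of magnitude, and the exclusion extends far below
the masses considered there.

\section{General Requirements on the Amplitude}

A particle of mass $m$ and energy $E$ strikes a different particle of mass $M$
at rest. Let $k$ and $\theta$ be the center of mass momentum and scattering
angle, and put $z=\cos\theta$. Then
\be
s=M^2+m^2+2ME,\qquad k^2=\frac{M^2(E^2-m^2)}{s},\qquad q^2=2k^2(1-z).
\ee
An elastic collision takes the energy $q^2/2M$ from the projectile. In a medium
of mass density $\rho_{DM}$ the mean loss per unit length is therefore
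\be\label{loss}
-\frac{dE}{dr}=\frac{\rho_{DM}}{2M^2}\,I,\qquad I=\int q^2\,d\sigma_{el}.
\ee
The momentum transfer cross section is $\sigma_T=I/2k^2$. We write $I_F$ for
the part of $I$ that comes from $z\ge0$.

Let $j$ be the sum of the two spins and $D$ the number of helicity states $h$
of the pair. Let $\lambda$ and $\lambda'$ be the helicity differences in the
initial and final states. The spin averaged cross section is
$d\sigma_{el}/d\Omega=\sum_{hh'}|T_{h'h}|^2/Dk^2$, where$^{16}$
\be\label{pw}
T_{h'h}(z)=\frac1{2i}\sum_J(2J+1)(S_J-1)_{h'h}\,d^J_{\lambda\lambda'}(\theta).
\ee
We set $S_J$ equal to the identity on the helicity states that are absent at
low $J$. With $a=|\lambda-\lambda'|$, $b=|\lambda+\lambda'|$ and
$n=J-(a+b)/2$, one has
$d^J_{\lambda\lambda'}=\pm A_n\sqrt W\,P_n^{(a,b)}(z)$. Here the sign does not
depend on $J$, $P_n^{(a,b)}$ is a Jacobi polynomial, and
\be
W=\Big(\frac{1-z}2\Big)^a\Big(\frac{1+z}2\Big)^b,\qquad
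A_n^2=\prod_{i=1}^a\frac{n+b+i}{n+i}.
\ee

We impose two requirements, both at the single energy $E$. The first is
unitarity. Inelastic channels may be open, so it says that each $S_J$ is a
contraction. We use only its consequence
\be\label{unit}
\|S_J\|\le1,\qquad\hbox{where}\quad \|X\|^2=\frac1D\,{\rm tr}\,X^\dagger X .
\ee
The second is a dispersion relation with $N\ge0$ subtractions,
\be\label{disp}
\frac{T_{h'h}(z)}{\sqrt{W(z)}}=(\hbox{polynomial of degree}<N)
+\int\frac{z^N}{y^N}\,\frac{d\varrho_{h'h}(y)}{y-z}.
\ee
The complex measures $\varrho_{h'h}$ describe both poles and cuts. They are
supported on $y\ge\cosh\xi_t$ and $y\le-\cosh\xi_u$, the $t$ and $u$ channel
regions. These numbers can always be lowered, so we take $0<\xi_t,\xi_u\le1$.
We measure the size of the spectral function by
\be\label{B}
B=\max_{hh'}\int |y|^{-N}Q_0(|y|)\,|d\varrho_{h'h}(y)|<\infty,\qquad
Q_0(y)=\frac12\ln\frac{y+1}{y-1}.
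\ee

Eq.(\ref{disp}) is the fixed energy form of the Mandelstam
representation$^{17}$, the starting point of Froissart's original argument. It
is an assumption, and has not been derived from the axioms of field theory.
The size of $B$ is likewise an input, as it is in that argument$^{18}$.

Our main result is the following. {\it Assume Eqs.(\ref{unit})--(\ref{B}), put
$\ell=\ln(1/\xi_t)$, and let $\Lambda$ be any integer with}
\be\label{Lam}
\Lambda\ge\max\big\{10,\;N+(j+1)^2,\;\ln(1+4\sqrt D\,B)\big\}.
\ee
{\it Then}
\begin{align}
\sqrt{I_F}&\le(\Lambda+3+4j)\sqrt{8\ell/\pi}+60\Lambda,\label{mainF}\\
\sqrt{I}&\le(\Lambda+3+4j)\sqrt{8\ell/\pi}+47\Lambda+6\Lambda/\xi_u.
\label{main}
\end{align}
{\it The coefficient $8/\pi$ cannot be lowered.}

If the $t$ channel singularities begin at $t=\mu^2\le k^2$, we can take
$\sinh(\xi_t/2)=\mu/2k$. Thus $\ell\simeq\ln(k/\mu)$ is a Coulomb logarithm.
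Rutherford scattering with coupling $\alpha$ gives $I\simeq8\pi\alpha^2\ell$,
so the leading term of the bound is the Bethe formula with
$\alpha=\Lambda/\pi$.

In particular, let $s\to\infty$ with the masses, the spins, $\mu$ and $N$
fixed, and let $B=O(s^p)$ with $p>0$. Then $\Lambda\simeq p\ln s$ and
$\ell\simeq\frac12\ln s$, and Eq.(\ref{mainF}) gives
\be\label{asym}
I_F\le\Big(\frac{4p^2}{\pi}+o(1)\Big)\ln^3s .
\ee

\section{Analysis of the Energy Loss}

A large momentum transfer requires $S_J$ to vary quickly with $J$. We show that
analyticity and unitarity together limit this variation, and then sum over $J$.

\subsection{Continuation in the angular momentum}

We invert Eq.(\ref{pw}) as
$(S_J-1)_{h'h}=i\int_{-1}^1T_{h'h}\,d^J_{\lambda\lambda'}\,dz$. The difference
between $(z/y)^N/(y-z)$ and $1/(y-z)$ is a polynomial in $z$ of degree below
$N$, and for $n\ge N$ such polynomials project to zero. Rodrigues' formula and
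$n$ integrations by parts then give
\be\label{FG}
(S_J-1)_{h'h}=\pm iA_n\int d\varrho_{h'h}(y)\int_{-1}^1\frac{W\,w^n}{y-z}\,dz,
\qquad w=\frac{1-z^2}{2(y-z)} .
\ee

For $y=\cosh\xi$ we have $2e^{-\xi}(y-z)-(1-z^2)=(z-e^{-\xi})^2\ge0$. Hence
$|w|\le e^{-\xi}\le1/|y|$, and by symmetry the same holds for $y=-\cosh\xi$.
The factor $A_n$ is analytic for ${\rm Re}\,n>-1$, and
$|A_n|^2\le\binom{a+b}{a}$ for ${\rm Re}\,n\ge0$. There $|A_n|W\le1$ by the
binomial theorem. Finally, $\int_{-1}^1dz/|y-z|=2Q_0(|y|)$.

Put $x=J-N-j$, so that $n=x+n_0$ with an integer $n_0\ge N$. In Eq.(\ref{FG})
write $w^n=w^{n_0}|w|^x$ on the right cut and $w^n=(-1)^xw^{n_0}|w|^x$ on the
left cut. This gives
\be
S_J=R(x)+(-1)^xU(x),\qquad x=0,1,2,\dots
\ee
The matrices $R$ and $U$ are analytic in ${\rm Re}\,x>0$ and continuous up to
the boundary, and they obey
\be\label{decay}
\|R(x)-1\|\le2\sqrt DB\,e^{-\xi_t{\rm Re}\,x},\qquad
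\|U(x)\|\le2\sqrt DB\,e^{-\xi_u{\rm Re}\,x}.
\ee
By Eq.(\ref{Lam}), the functions $R$, $U$ and $R\pm U$ are all bounded by
$e^\Lambda$ in the half plane.

\subsection{Unitarity between the integers}

We claim that
\be\label{real}
\|R(x)\|,\ \|U(x)\|\le1+2\Lambda/x\qquad\hbox{for real }x\ge4\Lambda .
\ee
Let $g(v)=R(2v)\pm U(2v)$. By unitarity $\|g\|\le1$ at the positive points of
the lattice $\beta+\mathbb Z$, where $\beta=0$ for the upper sign and
$\beta=1/2$ for the lower one. It suffices to prove $\|g(v)\|\le1+\kappa$ when
$\kappa=\Lambda/v\le1/2$ and $v$ is not a lattice point.

Put $\delta=\pi(1-\kappa)$, and integrate $g(\zeta)K(\zeta)/2\pi i$ around the
right half plane, with
\be
K(\zeta)=\frac{\sin\pi(v-\beta)}{\sin\pi(\zeta-\beta)}\,
\frac{\sin\delta(\zeta-v)}{\delta\,(\zeta-v)^2}\,
\Big(\frac\zeta v\,e^{1-\zeta/v}\Big)^{\Lambda}.
\ee
The kernel is regular at $\zeta=0$. It decays exponentially on the far sides of
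large rectangles that pass midway between lattice points. The residue at
$\zeta=v$ is $g(v)$.

The last factor of $K$ is at most 1 on the positive axis. Parseval's identity
gives $\sum_{\zeta\in\beta+\mathbb Z}{\rm sinc}^2\delta(\zeta-v)=\pi/\delta$
for $0<\delta\le\pi$, where ${\rm sinc}\,u=\sin u/u$. By the Cauchy--Schwarz
inequality the lattice residues contribute at most
\be
\sum_{\zeta\in\beta+\mathbb Z}
|{\rm sinc}\,\pi(\zeta-v)\;{\rm sinc}\,\delta(\zeta-v)|
\le(1-\kappa)^{-1/2}\le1+0.83\,\kappa .
\ee

On the imaginary axis $\zeta=\pm iy$ we use
$\cosh\delta y/\sinh\pi y\le e^{-\pi\kappa y}(1+1/\pi y)$, which holds because
$\delta\ge\pi/2$. With $\Lambda!\le e\,\Lambda^{\Lambda+1/2}e^{-\Lambda}$, this
axis contributes at most
\be
\frac{e^\Lambda}{\pi\delta v^2}\int_0^\infty\Big(\frac{ey}v\Big)^\Lambda
e^{-\pi\kappa y}\Big(1+\frac1{\pi y}\Big)dy
\le\Big(\frac e\pi\Big)^{\Lambda+1}
\frac{1+\kappa/\Lambda}{\pi\delta v\sqrt\Lambda}<\frac\kappa{10}.
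\ee
The two contributions add up to less than $1+\kappa$, which proves
Eq.(\ref{real}).

\subsection{The variation of the partial waves}

Let $G$ stand for $R$ or $U$. For real $x\ge8\Lambda$ put
$\eta=\sqrt{2\Lambda/x}\le1/2$ and $\nu=2(\Lambda+3)/\pi$. We show that
\be\label{bern}
\|G'(x)\|\le\frac\nu x\,\frac{1+\eta}{1-\eta},\qquad
\|G''(x)\|\le\frac{33\Lambda^2}{x^2}.
\ee

Let $x_0=\eta x\ge4\Lambda$ and $F(u)=G(x_0+(x-x_0)e^u)$. This function is
bounded by $e^\Lambda$ in the strip $|{\rm Im}\,u|\le\pi/2$. By
Eq.(\ref{real}) it is bounded by $1+\eta$ on the real axis. Put
$\tau=2\Lambda/\pi$ and integrate $F(u)/(2\pi i\,u^2\cos\tau u)$ around the
strip, closing the contour at large multiples of $\pm\pi/\tau$.

The residue at the origin is $F'(0)=(x-x_0)G'(x)$. The poles
$u_n=(n+\frac12)\pi/\tau$ contribute at most
$(1+\eta)\sum_{n\in\mathbb Z}1/(\tau u_n^2)=(1+\eta)\tau$. On each edge
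$|\cos\tau u|\ge\sinh\Lambda$ and $\int|du|/|u|^2=2$. The two edges thus
contribute at most $2e^\Lambda/(\pi\sinh\Lambda)<6/\pi$. Therefore
$\|F'(0)\|\le(1+\eta)\nu$, which is the first inequality.

For the second, the three lines theorem applied to $F$ gives
$\|G(\zeta)\|\le\frac32e^{\tau|\arg(\zeta-x_0)|}$ for ${\rm Re}\,\zeta>x_0$.
On the circle $|\zeta-x|=x/2\Lambda$ we have
$|\arg(\zeta-x_0)|\le\pi/2\Lambda$, so $\|G\|\le3e/2$ there. Cauchy's estimate
gives $\|G''(x)\|\le12e\Lambda^2/x^2$, and $12e<33$.

\subsection{The sum over partial waves}

For a sequence of matrices $X_J$, let $T[X]$ be the sum (\ref{pw}) with $X_J$
in place of $S_J-1$. For a weight $f\ge0$ define the seminorm
\be
[X]_f^2=\frac{4\pi}D\sum_{hh'}\int_{-1}^1f(z)\,|T[X]_{h'h}|^2dz .
\ee
Then $I=[S-1]^2_{1-z}$, and orthogonality gives
$[X]_1^2=2\pi\sum_J(2J+1)\|X_J\|^2$. We shall use the recurrence$^{16}$
\be\label{rec}
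(2J+1)\,z\,d^J=c_{J+1}d^{J+1}+c_Jd^{J-1}
+\lambda\lambda'\Big(\frac1J+\frac1{J+1}\Big)d^J,
\ee
where $c_J=\sqrt{(J^2-\lambda^2)(J^2-\lambda'^2)}/J$ lies between $J-j^2/J$ and
$J$. At $J=0$ both $c_J$ and $\lambda\lambda'/J$ are read as zero.

Put $e_J=J-c_J-\lambda\lambda'/J$. For each matrix entry, Eq.(\ref{rec}) gives
\be\label{form}
4\pi\!\int(1-z)|T[X]|^2dz=2\pi\sum_J\Big(c_{J+1}|X_{J+1}-X_J|^2
+(e_J+e_{J+1})|X_J|^2\Big).
\ee
Now $e_J\le2j^2/J$, and $e_J=0$ when $\lambda=\lambda'$. Let $\hat X_J$ keep
only the entries with $\lambda\ne\lambda'$. Then $[X]_{1-z}\le V_1+V_2$, where
\be
V_1^2=2\pi\sum_J(J+1)\|X_{J+1}-X_J\|^2,\qquad
V_2^2=8\pi j^2\sum_{J>0}\frac{\|\hat X_J\|^2}J .
\ee
Note that $\|\hat X_J\|\le\min(\|X_J\|,\|X_J+1\|)$.

We split $S_J-1=X_J+Y_J$ according to
\be
(X_J,Y_J)=\begin{cases}(S_J-1,\ 0),&x<8\Lambda,\\
(R(x)-1,\ (-1)^xU(x)),&x\ge8\Lambda.\end{cases}
\ee
By Eq.(\ref{Lam}), $x\le J\le x+\Lambda-1$ and $j^2\le\Lambda\le\Lambda^2/10$.
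We bound the contributions of three ranges of $x$ to $V_1$ and $V_2$.

{\it (i) The range $x<8\Lambda$.} Here $\|X_{J+1}-X_J\|\le9/4$ and
$\|\hat X_J\|\le1$. Also $\sum(J+1)\le81\Lambda^2/2$ and
$\sum_{J>0}1/J\le2+\ln18\Lambda$. The contributions to $V_1$ and $V_2$ are at
most $36\Lambda$ and $4.3\Lambda$.

{\it (ii) The range $8\Lambda\le x<8\Lambda/\xi_t$.} The bounds (\ref{bern})
decrease with $x$, and $\sqrt{J+1}\le\sqrt x\,(1+\eta^2/4)$. Hence
\be
\sqrt{J+1}\,\|X_{J+1}-X_J\|\le\nu\,(1+5\eta)/\sqrt x .
\ee
In this range $\sum1/x\le\ell+1/80$ and $\sum\eta^2/x\le20/79$. By Minkowski's
inequality the contribution to $V_1$ is at most
\be
\sqrt{2\pi}\,\nu\,(\sqrt\ell+2.63)\le(\Lambda+3)\sqrt{8\ell/\pi}+5.5\Lambda .
\ee
Since $\|\hat X_J\|\le5/4$, the contribution to $V_2$ is at most
$4j\sqrt{8\ell/\pi}+0.3\Lambda$.

{\it (iii) The range $x\ge8\Lambda/\xi_t$.} Eq.(\ref{decay}) and Cauchy's
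estimate on a circle of radius $1/\xi_t$ give $\|R-1\|\le e^{-\xi_tx/2}$ and
$\|R'\|\le\xi_te^{-\xi_tx/2}$. The contributions to $V_1^2$ and $V_2^2$ are at
most $\frac{9\pi}4\int_{79}^\infty ye^{-y}dy$ and
$8\pi j^2\int_{79}^\infty e^{-y}dy/y$. They add less than $0.1\Lambda$ to
$V_1+V_2$.

Collecting the three ranges,
\be\label{X}
[X]_{1-z}\le(\Lambda+3+4j)\sqrt{8\ell/\pi}+47\Lambda .
\ee

For $Y$ we use $1-z\le2$ and $2J+1\le9x/4$, which give
\be\label{Y}
[Y]_{1-z}^2\le9\pi\sum_{x\ge1}x\min\Big(\frac{25}{16},
e^{2\Lambda-2\xi_ux}\Big)\le\frac{36\Lambda^2}{\xi_u^2}.
\ee
Indeed, with $x_u=\Lambda/\xi_u\ge10$, the terms $x\le x_u$ sum to at most
$0.86\,x_u^2$ and the others to at most $0.16\,x_u^2$. Eqs.(\ref{X}) and
(\ref{Y}) prove Eq.(\ref{main}).

In the forward hemisphere the alternating terms $Y_J$ nearly cancel. There
$1-z\le(1+z)^2$, so $\sqrt{I_F}\le[X]_{1-z}+[Z]_1$, where $Z$ is defined by
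$T[Z]=(1+z)T[Y]$. By Eq.(\ref{rec}),
\be
Z_J=\frac{Y_{J+1}+2Y_J+Y_{J-1}}2+\frac{Y_{J+1}-Y_{J-1}}{2(2J+1)}+Z'_J,
\ee
where the remainder obeys
\[
\|Z'_J\|\le\frac{j^2}{J(2J+1)}\big(\|Y_{J+1}\|+2\|Y_J\|+\|Y_{J-1}\|\big).
\]
For $x>8\Lambda$ the first numerator is, up to a sign, a second difference of
$U$. Eqs.(\ref{real}) and (\ref{bern}) then give
\be
\|Z_J\|\le\frac{33\Lambda^2+3\nu+5j^2}{2(x-1)^2}\le\frac{17\Lambda^2}{(x-1)^2},
\ee
and these terms contribute at most $34\Lambda^2$ to $[Z]_1^2$. The only other
nonzero terms are $x=8\Lambda-1$ and $x=8\Lambda$. They have $\|Z_J\|\le2$ and
$2J+1\le18\Lambda$, and contribute at most $91\Lambda^2$. Thus
$[Z]_1\le12\Lambda$, which with Eq.(\ref{X}) proves Eq.(\ref{mainF}).

\section{Saturation of the Bound}

Let $\Lambda$ and $\ell$ tend to infinity with $\ln\ell=o(\Lambda)$ and
$\ln\Lambda=o(\ell)$. This includes the limit taken in Eq.(\ref{asym}). We
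construct amplitudes with no left cut that satisfy all our requirements and
have
\be\label{sat}
I,\ I_F=\Big(\frac8\pi+o(1)\Big)\Lambda^2\ell .
\ee
They are Coulomb amplitudes, screened in a way that preserves
Eq.(\ref{unit}). We begin with spinless particles and $N=0$.

For a sequence $f_J=\int_1^\infty Q_J\,d\varrho$, where $Q_J$ is the Legendre
function of the second kind, write $|f|_*=\int Q_0\,|d\varrho|$. By Heine's
expansion $1/(y-z)=\sum(2J+1)P_J(z)Q_J(y)$, such a representation of $S_J-1$
gives Eq.(\ref{disp}) with $B=|S-1|_*/2$. We use the product formula$^{14}$
\be
Q_J(y_1)Q_J(y_2)=\int_{y_+}^\infty
\frac{Q_J(y)\,dy}{\sqrt{y^2+y_1^2+y_2^2-2yy_1y_2-1}},
\ee
where $y_+=y_1y_2+\sqrt{(y_1^2-1)(y_2^2-1)}\ge\max(y_1,y_2)$. Its kernel is
positive, so the case $J=0$ shows that $|fg|_*\le|f|_*|g|_*$. Moreover, if the
measure of one factor is supported on $y\ge y_0$, so is that of the product.

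Let $\gamma=\epsilon+i\alpha$, with $\epsilon=\ell^{-2}$ and $\alpha>0$. Put
$u_0=1$ and $u_J=\prod_{r=1}^J(r-\gamma)/(r+\gamma)$, so that $|u_J|\le1$.
Inserting $Q_J(y)=2^{-J-1}\int_{-1}^1(1-z^2)^J(y-z)^{-J-1}dz$ and doing two
beta integrals, we find
\be
\int_1^\infty(y-1)^{\gamma-1}Q_J(y)\,dy
=\frac{2^{\gamma-1}\pi}{\gamma\sin\pi\gamma}\,u_J .
\ee
It follows that
$|u|_*=|\gamma\sin\pi\gamma|/(\epsilon\sin\pi\epsilon)
\le|\gamma|\,\ell^4e^{\pi\alpha}$.

Now take $y_0=\cosh\xi_t$ and $n=\lceil\sqrt\Lambda\,\rceil$, and define
\be
h_J=\frac{Q_J(y_0)}{Q_0(y_0)},\qquad H_J=1-(1-h_J)^n,\qquad
S_J=1-H_J+H_Ju_J .
\ee
Since $0\le H_J\le1$, we have $|S_J|\le1$. Since $|h|_*=1$ and $H$ is a
polynomial in $h$ without constant term, the measure of $S-1$ is supported on
$y\ge y_0$, and $2B\le2^n(1+|u|_*)$. Eq.(\ref{Lam}) can therefore be met with
$\alpha=(1-o(1))\Lambda/\pi$.

Fix $0<\kappa<1/2$ and consider $e^{\kappa\ell}\le J\le e^{(1-\kappa)\ell}$.
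All the limits below are uniform in this range. We have $\alpha/J\to0$ and
$|u_J|^2\ge1-4\epsilon(1+\ln J)\to1$. Hence
\be
(J+1)|u_{J+1}-u_J|=\frac{2|\gamma|(J+1)|u_J|}{|J+1+\gamma|}=2\alpha(1+o(1)).
\ee
The identity $(J+1)(P_{J+1}Q_J-P_JQ_{J+1})=1$, with $P_{J+1}\ge P_J\ge1$ at
$y_0$, gives $0<Q_J-Q_{J+1}\le1/(J+1)$. Also
$Q_0(y_0)=\ln\coth(\xi_t/2)\ge\ell$. Thus $1-h_{J+1}\le1-\kappa/2$ eventually,
so that $H_{J+1}\to1$. In addition $(J+1)|H_{J+1}-H_J|\le n/\ell=o(\alpha)$.
From
\be
S_{J+1}-S_J=H_{J+1}(u_{J+1}-u_J)-(H_{J+1}-H_J)(1-u_J)
\ee
and Eq.(\ref{form}) we obtain
\be
I=2\pi\sum_J(J+1)|S_{J+1}-S_J|^2\ge8\pi\alpha^2(1-2\kappa)\,\ell\,(1-o(1)).
\ee
As $\kappa$ is arbitrary, this matches the upper bound (\ref{main}) with
$\xi_u=1$.

The backward hemisphere contributes only $O(\Lambda^2)$. For the waves
$J<8\Lambda$ this follows from unitarity. For the others it follows from the
estimate of $[Z]_1$ above, with $z\to-z$ and with $R-1$ in place of $U$. This
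proves Eq.(\ref{sat}) for spinless particles.

For any fixed spins, let the same scattering operator act on the orbital motion
alone. It remains a contraction and has the same cross section. The functions
$T_{h'h}/\sqrt W$ are the spinless amplitude times fixed polynomials of degree
at most $j$. We can thus take $N=\lceil j\rceil$, and $B$ grows by at most a
constant factor. So Eq.(\ref{sat}) holds for all spins.

The bound is therefore optimal under our fixed energy requirements. We do not
claim that these amplitudes extend to crossing symmetric functions of the
energy.

\section{Study of the Neutron Scenarios}

As in Ref.~[4], the neutron starts with $E_i=10^{13}$ GeV and should arrive
with $E_f=10^{11}$ GeV. The dark matter is at rest and unpolarized. We assume
that our requirements hold between $E_f$ and $E_i$ with a common
$\Lambda\ge100$.

We allow any $\mu\ge10^{-42}$ GeV, which admits forces that are screened only
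at the Hubble radius. Since $k\le E$, we may take $\ell=127$. Also
$3+4j\le4\sqrt\Lambda\le0.4\Lambda$. Eqs.(\ref{mainF}) and (\ref{main}) become
\be\label{num}
I_F\le7300\,\Lambda^2,\qquad\sqrt I\le(72.2+6/\xi_u)\,\Lambda .
\ee

We take the $u$ channel singularities to lie at $u\ge(M-m)^2$, since a lighter
exchanged state would let the heavier particle decay into the lighter one. As
$u=(M^2-m^2)^2/s-2k^2(1+z)$, we can set
\be
\cosh\xi_u-1=\min\Big(\cosh1-1,\ \frac{(M-m)^2}{M(E+m)}\Big).
\ee
For $M\ge E$ this gives $\xi_u=1$, and so $I\le7300\,\Lambda^2$. For any
$M\ne m$, the inequality $\cosh\xi-1\le0.55\,\xi^2$ on $[0,1]$ gives
\be\label{hard}
I\le1.1\times10^4\Lambda^2+40\,\Lambda^2\frac{ME}{(M-m)^2}.
\ee

Ref.~[4] requires the loss to be gradual. Let us call a collision {\it soft} if
it removes at most a quarter of the neutron's energy. For
$1\,{\rm eV}\le M\le E$, a collision with $z\le0$ removes at least
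$k^2/M>E/4$, so all soft collisions lie in the forward hemisphere. Hence for
every $M\ge1$ eV the soft collisions contribute at most $7300\,\Lambda^2$ to
$I$.

The two scenarios can now be treated together, because only the column density
$\Sigma$ matters. With the values of Ref.~[4], the 100 Mpc intergalactic path
gives less than $10^{21}$ GeV/cm$^2$. The halo, taken generously as $0.3$
GeV/cm$^3$ over 600 kpc, gives $5.6\times10^{23}$ GeV/cm$^2$. In total
$\Sigma<2.4\times10^{-4}\GeV^3$.

Let $\Delta E$ be the energy lost in elastic collisions until the neutron
arrives, decays or first falls below $E_f$. The loss rate in any neutron spin
state is at most twice the spin average. Eq.(\ref{loss}) then gives
$\langle\Delta E\rangle\le\Sigma\,(\sup_EI)/M^2$, with no need for a continuous
loss approximation. For the soft collisions this, together with Markov's
inequality, gives
\be\label{soft}
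\langle\Delta E_{soft}\rangle\le\frac{2\Lambda^2\GeV^3}{M^2},\qquad
{\rm Prob}\Big(\Delta E_{soft}\ge\frac{E_i}2\Big)
\le4\times10^{-13}\,\Lambda^2\,\frac{\GeV^2}{M^2}.
\ee
For $M\ge10^{13}$ GeV the same bounds hold for all elastic collisions. Over the
whole mass range of Ref.~[4], therefore,
\be\label{final}
{\rm Prob}(\Delta E\ge E_i/2)\le4\times10^{-39}\,\Lambda^2 .
\ee

To see what values of $\Lambda$ are reasonable, note that $\ln(s/\mu^2)<300$
for all $M\le10^{22}$ GeV. The choice $\Lambda=10^3$ thus accommodates
$B\le(s/\mu^2)^3$, a hundred subtractions and spins up to 25. With it, the mean
loss for $M\ge10^{13}$ GeV is at most $2\times10^{-20}$ GeV, whereas almost
$10^{13}$ GeV is needed. Slowing down half of the neutrons would require
$\Lambda>10^{19}$. For ordinary spins and subtractions, this means a spectral
function of size $\exp(10^{19})$.

We can also compare cross sections. The halo example of Ref.~[4] has
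$M=10^{13}$ GeV and $\sigma=1.6\times10^{-10}$ cm$^2$ at $E=E_f$, with maximal
energy transfer in each collision, so that $\sigma_T=2\sigma$. For
$\Lambda=10^3$ the Froissart estimate $4\pi\Lambda^2/\mu^2$ allows this as soon
as $\mu$ is below a few keV. Eq.(\ref{num}) gives instead
\be
\sigma_T\le1.5\times10^{-46}\,\Lambda^2\ {\rm cm}^2
\ee
for every $\mu\ge10^{-42}$ GeV. At $\Lambda=10^3$ this is thirty orders of
magnitude too small.

Finally we consider lighter dark matter. By Eq.(\ref{soft}), for $M\ge1$ eV
soft collisions can halve the energy with probability $1/2$ only if
$M<\Lambda$ keV. This is 1 MeV for $\Lambda=10^3$. If hard elastic collisions
are admitted as well, Eq.(\ref{hard}) gives
\be
\frac{\langle\Delta E\rangle}{E_i}\le\Lambda^2\GeV^3
\Big(\frac3{M^2E_i}+\frac{10^{-2}}{M(M-m)^2}\Big).
\ee
For $\Lambda=10^3$ the probability of losing half of the energy is then below
one percent for every $M\ge130$ GeV.

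\section{Conclusions}

Unitarity and a fixed energy dispersion relation determine the largest possible
stopping power from forward elastic collisions. It is given at leading order by
the Bethe formula with coupling $\Lambda/\pi$, and a screened Coulomb amplitude
attains it. When $M\ge E$ the same leading bound covers all angles. The range
of the force enters only through a logarithm, so a light mediator, which evades
the usual unitarity limits on cross sections, gains very little in energy loss.

For the trans GZK events, the elastic cross section of superheavy dark matter
cannot be treated as a free function. Under our hypotheses neither neutron
scenario can supply the required loss unless $\Lambda>10^{19}$. This conclusion
uses no direct detection data and no information on the neutron--photon
interaction.

The bound allows inelastic channels to be open, but it does not limit the
energy lost through them. It therefore says nothing about the breakup of
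composite dark matter, or about the deep inelastic mechanism of Ref.~[9]. Nor
does it cover amplitudes with complex singularities in $z$, which loosely bound
targets may have. A proposal to slow down cosmic ray neutrons with heavy dark
matter must rely on inelastic losses, on a failure of the analytic structure
assumed here, or on an enormous value of $\Lambda$.

\end{document}
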